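\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\newcommand{\NIC}{\textsf{NIC}}
\newcommand{\IC}{\textsf{IC}}
\newcommand{\NP}{\ensuremath{\mathcal{NP}}}
\newcommand{\DP}{\ensuremath{\mathcal{DP}}}
\newcommand{\bigO}{\ensuremath{\mathcal{O}}}
\newcommand{\kmax}{k_{\max}}

\begin{document}

\title{The Exact Density and the Recognition of Maximal \NIC{}-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A \NIC{}-planar graph can be drawn so that every edge is crossed at most once
and any two crossings involve at most one common vertex. Bachmaier et~al.\
proved that maximal \NIC{}-planar graphs have between $\frac{16}{5}(n-2)$ and
$\frac{18}{5}(n-2)$ edges, and that each bound is attained for infinitely many
$n$.

We determine all sizes that occur. For $n\ge5$, there is a maximal
\NIC{}-planar graph with $n$ vertices and $m$ edges if and only if $m$ lies
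between these bounds and $(n,m)$ is none of $(6,14)$, $(7,18)$, $(8,21)$,
$(9,25)$, and $(14,43)$. Further, the densest \NIC{}-planar graphs of every
order can be recognized in linear time, whereas recognizing maximal
\NIC{}-planar graphs is \DP-complete. We also disprove a conjectured
characterization of maximality by kite flips.
\end{abstract}

\section{Introduction}

A graph is \emph{1-planar} if it has a drawing in which no edge is crossed
twice. This class goes back to Ringel~\cite{ringel}. Its members have at most
$4n-8$ edges, and this number is attained for $n=8$ and all
$n\ge10$~\cite{bsw}. Two subclasses arise if the crossings are kept apart. In
an \IC{}-planar drawing no two crossings involve a common vertex, and in a
\NIC{}-planar drawing they involve at most one. In contrast to the planar case,
maximal graphs of the same order can have different sizes in all three classes.
For instance, maximal \IC{}-planar graphs may have as few as $3n-5$
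edges~\cite{bbh}.

Zhang~\cite{zhang} introduced \NIC{}-planar graphs and bounded their size by
$\frac{18}{5}(n-2)$. Czap and {\v S}ugerek~\cite{cs} showed that equality is
possible. Bachmaier, Brandenburg, Hanauer, Neuwirth, and Reislhuber~\cite{nic}
proved the lower bound $\frac{16}{5}(n-2)$ for maximal \NIC{}-planar graphs and
gave examples that attain it for $n\equiv2\pmod5$. They also constructed graphs
with $\lfloor\frac{18}{5}(n-2)\rfloor$ edges for those $n\ge12$ with
$n\equiv0,2,3\pmod5$ or $n\equiv4,16\pmod{20}$. This leaves the exact minimum
for four out of five orders, the exact maximum for six residue classes modulo
$20$, and the sizes in between. We settle all of these. Later work of Ding
et~al.~\cite{ding} concerns a different notion, in which the drawing is fixed
when an edge is added. Here the graph may be redrawn, and controlling all its
drawings is the main difficulty. Table~\ref{tab:results} gives an overview.

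\begin{table}[tb]
\caption{Maximal \NIC{}-planar graphs with $n\ge5$ vertices.}
\label{tab:results}
\centering
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r|c|c}
 & shown in~\cite{nic} & this paper\\ \hline
minimum is $\lceil\frac{16}{5}(n-2)\rceil$ & $n\equiv2 \pmod 5$ & all $n$\\
maximum is $\lfloor\frac{18}{5}(n-2)\rfloor$ & 14 classes modulo 20 &
  iff $n\notin\{6,7,8,9,14\}$\\
sizes in between & -- & all occur\\
linear-time recognition & optimal graphs & all densest graphs\\
recognition of maximal graphs & -- & \DP-complete
\end{tabular}
\end{table}

Testing \NIC{}-planarity is \NP-complete, but it takes linear time for
\emph{optimal} graphs, which have exactly $\frac{18}{5}(n-2)$ edges~\cite{nic}.
Triangulated 1-planar graphs can be recognized in cubic time~\cite{cgp}, and
maximal \IC{}-planar graphs in $\bigO(n^5)$ time~\cite{bran}. A preprint of
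Brandenburg~\cite{branpre} states polynomial bounds for triangulated, maximal,
and densest \NIC{}-planar graphs as well. The journal version~\cite{bran}
restricts its cubic-time algorithm to triangulated \NIC{}-planar graphs that
avoid one of two configurations, a separated $K_5$ or an extended 4-wheel. We
show that the unrestricted problems are \NP-hard for triangulated and for
maximal graphs, and solvable in linear time for densest graphs.

Section~\ref{sect:basics} fixes the notation. In Sect.~\ref{sect:crossings} we
restrict the pairs of edges that can cross in any drawing of a given graph, and
obtain two operations that produce maximal graphs. They lead to the main result,
Theorem~\ref{thm:density}, in Sect.~\ref{sect:density}. The linear-time
algorithm follows in Sect.~\ref{sect:densest}. Section~\ref{sect:maximal}
contains the hardness proof and a counterexample to Conjecture~1 of~\cite{nic}.
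Open problems are collected in Sect.~\ref{sect:conclusion}.

\section{Preliminaries}\label{sect:basics}

Graphs are simple and have $n\ge5$ vertices and $m$ edges. An \emph{embedding}
is a drawing on the sphere, up to homeomorphism. As usual, adjacent edges do not
cross and edges do not touch. The \emph{span} of a crossing is the set of the
four end vertices of its edges. An embedding is \emph{1-planar} if every edge is
crossed at most once, and \emph{\NIC{}-planar} if, in addition, the spans of any
two crossings share at most one vertex. A \NIC{}-planar graph $G$ is
\emph{maximal} if no graph $G+e$ with a new edge $e$ is \NIC{}-planar. Among the
maximal graphs of order $n$, those with the most edges are \emph{densest} and
those with the fewest are \emph{sparsest}.

The \emph{planarization} of a 1-planar embedding turns each crossing into a
vertex. The embedding is \emph{triangulated} if its planarization is a plane
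triangulation. Then the sphere is tiled by kites and trivial triangles. A
\emph{kite} $(a,b,c,d)$ is a quadrilateral with uncrossed sides that contains
only the crossing diagonals $ac$ and $bd$. A \emph{trivial triangle} is a face
bounded by three uncrossed edges. The word \emph{triangle} alone means any
3-cycle. A graph with a triangulated 1-planar embedding is called
\emph{triangulated 1-planar}. Each of its edges lies in at least two triangles.

A crossing \emph{blocks} a vertex set that contains at least two vertices of its
span. An edge is \emph{covered} if both its ends lie in one span. The
\emph{excess} of $G$ is
\[ k(G)=m-3n+6 . \]
Let $\kmax(n)=1,1,2,2,3$ for $n=5,6,7,8,9$, respectively, and
$\kmax(n)=\lfloor\frac35(n-2)\rfloor$ for $n\ge10$. The following counting is
essentially due to Zhang~\cite{zhang}.

\begin{lemma}\label{lem:count}
A \NIC{}-planar embedding of $G$ with $r$ crossings satisfies
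$k(G)\le r\le\kmax(n)$. It is triangulated if and only if $r=k(G)$, and then it
has $3n-6-5r$ uncovered edges and $2n-4-2r$ trivial triangles.
\end{lemma}
\begin{proof}
The planarization is simple and has $n+r$ vertices and $m+2r$ edges. So Euler's
formula gives $r\ge k(G)$, with equality exactly for a triangulation. In that
case the kites contain $6r$ edges and $4r$ of the $2(n+r)-4$ faces.

The $4r$ edges of the planarization that end in a crossing form a bipartite
plane graph without 4-cycles. Hence $4r\le\frac32(n+r-2)$, that is,
$r\le\frac35(n-2)$. Finally, $j$ spans contain at least $4j-\binom j2$ vertices,
which is $7$, $9$, and $10$ for $j=2,3,4$. \qed
\end{proof}

In particular, if $k(G)=\kmax(n)$, then every \NIC{}-planar embedding of $G$ is
triangulated, and all its spans induce $K_4$. We take the lower bound on the
density from the literature.

\begin{proposition}[{\cite[Theorem~1]{nic}}]\label{prop:lower}
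A maximal \NIC{}-planar graph with $n\ge5$ vertices has at least
$\frac{16}{5}(n-2)$ edges.
\end{proposition}

\section{Crossings and Maximality}\label{sect:crossings}

An embedding of $G+e$ may induce an embedding of $G$ that differs from the one
at hand and is not triangulated. The next lemma applies to all of them. A
related argument is used for maximal graphs in~\cite[Lemma~12]{nic}.

\begin{lemma}\label{lem:triangles}
Two vertex-disjoint triangles do not cross in a \NIC{}-planar embedding.
\end{lemma}
\begin{proof}
Suppose that the edge $ab$ of the triangle $abx$ crosses the edge $cd$ of the
triangle $cdy$. Two closed curves cross an even number of times, so the
triangles have a second crossing. Every edge of $abx$ contains $a$ or $b$, and
every edge of $cdy$ contains $c$ or $d$. Thus the two spans share two
vertices, a contradiction. \qed
\end{proof}

An edge is \emph{thin} if it lies in exactly two triangles. A \emph{diamond} is
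a set of four vertices that induces at least five edges, that is, two triangles
with a common edge.

\begin{corollary}\label{cor:span}
Let $G$ be triangulated 1-planar and let $ab$ cross $cd$ in some \NIC{}-planar
embedding of $G$. Then the span is a diamond, and one of the following holds.
\begin{enumerate}[(i)]
\item The span induces $K_4$, and $ab$ or $cd$ is thin.
\item Outside the span, the pairs $a,b$ and $c,d$ each have exactly one common
neighbor, and it is the same vertex $x$. The span and $x$ together induce $K_5$
or $K_5-e$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $X$ and $Y$ be the sets of common neighbors of $a,b$ and of $c,d$ outside
the span. Recall that every edge lies in two triangles. So (i) holds if $X$ or
$Y$ is empty. Otherwise, Lemma~\ref{lem:triangles} gives $X=Y=\{x\}$. Then one
of $c,d$ is adjacent to both $a$ and $b$, and one of $a,b$ is adjacent to both
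$c$ and $d$. Hence the span misses at most one edge. \qed
\end{proof}

\begin{lemma}\label{lem:add}
Suppose that a \NIC{}-planar embedding of $G+e$ has exactly $k(G)$ crossings
between edges of $G$. Then $G$ has a diamond that none of these crossings
blocks.
\end{lemma}
\begin{proof}
The embedding has at least $k(G)+1$ crossings, and at most one of them lies on
$e$. By Lemma~\ref{lem:count}, $e$ is crossed and the embedding is triangulated.
The span of this crossing induces $K_4$ in $G+e$. So it is a diamond of $G$, and
it shares at most one vertex with any other span. \qed
\end{proof}

We call $G$ \emph{locked} if it has a triangulated \NIC{}-planar embedding, and
in every \NIC{}-planar embedding of $G$ some $k(G)$ crossings together block all
diamonds. By Corollary~\ref{cor:span}, there can be no further crossing. Thus
Lemma~\ref{lem:add} yields:

\begin{corollary}\label{cor:locked}
Every locked graph is maximal \NIC{}-planar.
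\end{corollary}

We build locked graphs by two operations. To \emph{stack} a trivial triangle
means to put a new vertex into it and to join it to the three corners. This does
not change the excess. A \emph{base} is a graph $B$ with a triangulated
\NIC{}-planar embedding such that every \NIC{}-planar embedding of $B$ has
exactly $k(B)$ crossings and these block all triangles.

\begin{lemma}\label{lem:stack}
Stacking any set of pairwise edge-disjoint trivial triangles of a base yields a
locked graph.
\end{lemma}
\begin{proof}
Let $G$ arise from the base $B$ in this way. Every \NIC{}-planar embedding of
$G$ has $k(B)=k(G)$ crossings between edges of $B$, and they block all triangles
of $B$. So it suffices to show that every diamond of $G$ contains a triangle of
$B$.

Let the diamond consist of the triangles $uvx$ and $uvy$. If $u$ or $v$ is new,
then the other three vertices are its neighbors and form a triangle of $B$.
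Otherwise, $x$ and $y$ are not both new, since no two stacked triangles share
the edge $uv$. \qed
\end{proof}

For the second operation, let $(v,z,z')$ be a trivial triangle. To insert a
\emph{pendant kite}, add three vertices $a,b,c$, the kite $(v,a,b,c)$, and the
edges $za,zb,z'b,z'c$. The old triangle is now tiled by the kite and the trivial
triangles $vaz$, $abz$, $bzz'$, $bcz'$, and $cvz'$. The embedding stays
triangulated and \NIC{}-planar, and the excess grows by one. Stacking and an
insertion of this size are also used in the proof of~\cite[Theorem~2]{nic}.

An \emph{anchor} is an edge that is covered in every \NIC{}-planar embedding and
lies on a trivial triangle of some triangulated one.

\begin{lemma}\label{lem:grow}
If $G$ is locked and has an anchor, then there is a locked graph $G'$ with an
anchor that has five more vertices and excess $k(G)+1$.
\end{lemma}
\begin{proof}
Let the anchor $zz'$ lie on the trivial triangle $(v,z,z')$. Insert a pendant
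kite, and stack $abz$ and $bcz'$ with new vertices $w$ and $w'$, respectively.
The edge $zz'$ is an anchor of the resulting graph $G'$, as it lies on the
trivial triangle $bzz'$.

Consider any \NIC{}-planar embedding of $G'$. It has $k(G)$ crossings between
edges of $G$, which block all diamonds of $G$ and cover $zz'$. The six vertices
$v,z,z',a,b,c$ induce $13>3\cdot6-6$ edges, so two of these edges cross. Their
span $S$ contains a new vertex, so this is a further crossing, and $S$ does not
contain both $z$ and $z'$.

Suppose that $z\in S$. One of the crossing edges is $zv$, $zb$, or $za$, and it
lies on the triangle $zvz'$, $zbw$, or $zaw$, respectively. The other one then
lies on $abc$, $vac$, or $vbc$, respectively. This contradicts
Lemma~\ref{lem:triangles}. Symmetrically, $z'\notin S$. Hence $S=\{v,a,b,c\}$.

It remains to show that every diamond $Q$ with a new vertex is blocked.
Otherwise, $Q$ contains at most one vertex of $S$ and at most one of $z,z'$. Let
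$U=S\cup\{z,z',w,w'\}$. If $Q\subseteq U$, then $Q$ contains $w$, $w'$, and one
of $z,z'$. It misses the edge $ww'$ and one of $wz'$ and $w'z$, which is
impossible. So $Q$ has a vertex outside $U$, and this vertex has no new
neighbor. Then $Q$ contains just one new vertex, which is adjacent to the two
remaining vertices. One of these must be $v$. But all new neighbors of $v$ lie
in $S$, a contradiction. \qed
\end{proof}

\section{Density}\label{sect:density}

In terms of the excess $k$, the bounds $\frac{16}{5}(n-2)\le m\le
\frac{18}{5}(n-2)$ read
\begin{equation}\label{eq:range}
\tfrac53k+2\le n\le5k+2 .
\end{equation}
We call $\delta=5k+2-n$ the \emph{slack}. Stacking a triangle keeps the excess
and lowers the slack by one. Lemma~\ref{lem:grow} keeps the slack and raises the
excess by one. We first provide starting points of small slack.

\begin{lemma}\label{lem:small}
There are locked graphs of excess $1$ for each slack $0\le\delta\le2$. There are
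locked graphs with an anchor of excess $2$ for $0\le\delta\le4$, of excess $3$
for $5\le\delta\le8$, and of excess $4$ for $9\le\delta\le12$.
\end{lemma}
\begin{proof}
We give four bases and apply Lemma~\ref{lem:stack}. Each of them has excess
$\kmax(n)$. So each of its \NIC{}-planar embeddings has exactly this many
crossings, and the spans induce edge-disjoint copies of $K_4$.

\emph{Excess 1.} The graph $K_5$ has slack $2$, and its crossing blocks every
triangle. It is embedded as a pyramid over a kite, and two opposite trivial
triangles can be stacked.

\emph{Excess 2.} Join the kites $(a_1,a_2,a_3,a_4)$ and $(b_1,b_2,b_3,b_4)$ by
the edges $a_ib_i$ and $a_ib_{i+1}$, with indices modulo $4$. The slack is $4$.
The complement is an 8-cycle, so the two kites are the only copies of $K_4$.
They are therefore the spans in every embedding, and they block every triangle.
We can stack the four triangles $a_ib_ib_{i+1}$, and $a_1a_2$ is an anchor on
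the triangle $a_1a_2b_2$.

\emph{Excess 3.} Arrange the kites $(c_i,a_i,c_{i+1},b_i)$ in a ring, with
indices modulo $3$. Triangulate the hexagon $c_1a_1c_2a_2c_3a_3$ by joining
$a_1$ to $a_2,c_3,a_3$, and the hexagon $c_1b_1c_2b_2c_3b_3$ by joining $b_2$ to
$b_1,c_1,b_3$. The slack is $8$.

In any embedding, the three spans contain all nine vertices, and three distinct
vertices lie in two spans each. These shared vertices have degree at least six.
The vertices $a_2,a_3,b_1,b_3$ have degree four. Each of them has just one
uncovered edge, so every triangle through it is blocked. Any other triangle uses
three of the other five vertices, and hence a shared vertex. Either one of its
edges at that vertex is covered, or its two other vertices lie in the third
span. So we have a base.

We can stack $a_1a_2c_3$, $a_1a_3c_1$, and $b_2b_1c_1$. The neighbors of $a_2$
are $c_2,c_3,a_1,b_2$, and $a_1$ is not adjacent to $b_2$. Thus the span through
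$a_2$ always contains $c_2$, and $a_2c_2$ is an anchor on the triangle
$a_1c_2a_2$.

\emph{Excess 4.} Color the faces of the octahedron properly black and white, and
match them into four adjacent pairs. For each pair of a black face $xyr$ and a
white face $xyt$, put a vertex $s$ into the white face and join it to $x,y,t,r$,
where $sr$ crosses $xy$. The slack is $12$.

Every $K_4$ consists of a new vertex and a triangle of the octahedron, and the
two copies of $K_4$ through a new vertex share an edge. Hence, in any embedding,
each new vertex lies in exactly one span and has one uncovered edge. Moreover,
the four spans cover all twelve edges of the octahedron. So every triangle is
blocked. We can stack $sxt$ in each of the four pairs, and $yt$ is an anchor on
the triangle $syt$. \qed
\end{proof}

Next, we construct dense bases. For $j\ge2$, let $O_j$ have the vertices $p,q$
and $a_i,b_i,c_i,d_i,e_i$, with indices modulo $j$. It tiles the sphere with the
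kites
\[
N_i=(p,a_i,e_i,b_i),\qquad S_i=(q,c_i,e_i,d_i),\qquad
M_i=(b_i,a_{i+1},c_{i+1},d_i)
\]
and the trivial triangles
\[
pb_ia_{i+1},\qquad qd_ic_{i+1},\qquad a_ie_ic_i,\qquad b_ie_id_i .
\]
The graph $O_2$ is the cuboctahedron with both diagonals in each square, and
$O_j$ has $j$ instead of two sectors around the axis through $p$ and $q$. Two
kites share at most one vertex. There are $5j+2$ vertices, $3j$ kites, and $4j$
pairwise edge-disjoint trivial triangles. Thus $O_j$ is optimal; optimal graphs
of these orders are known from~\cite{nic}. By Lemma~\ref{lem:count}, every
\NIC{}-planar embedding of $O_j$ covers all edges.

Let $n_0(k)=\lceil\frac53k\rceil+2$ for $k\neq7$, and let $n_0(7)=15$.

\begin{lemma}\label{lem:dense}
For $k\ge5$ and $n_0(k)\le n\le3k+2$, there is a locked graph with $n$ vertices
and excess $k$.
\end{lemma}
\begin{proof}
We construct a base of excess $k$ with $n_0=n_0(k)$ vertices. In each case
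$k=\kmax(n_0)$. So every \NIC{}-planar embedding has exactly $k$ crossings and
$u=3n_0-6-5k$ uncovered edges. If $k\ne7$, then $u\le2$, and every triangle is
blocked. For these $k$ it suffices to give one triangulated embedding.

For $k=3j$, take $O_j$.

For $k=3j-1$ with $j\ge2$, remove the diagonals of $M_1$ from $O_j$. Close the
empty quadrilateral by identifying $b_1$ with $c_2$ and merging the two pairs of
parallel edges. The merged vertex lies in the kites $N_1$ and $S_2$, which were
disjoint and contain neither $a_2$ nor $d_1$. Hence the result is simple,
triangulated, and \NIC{}-planar. It has $5j+1$ vertices.

For $k=3j+1$ with $j\ge3$, cut $O_j$ open along the path $a_2pb_j$. This splits
$p$ into two vertices, of which we call $p'$ the one in $N_1$. Fill the
quadrilateral $p'a_2pb_j$ with a new vertex $s$, the kite $(p',a_2,s,b_j)$, and
the edge $sp$. The new kite meets $N_1,N_2,M_1,N_j,M_j$ in one vertex each, and
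these kites are distinct because $j\ge3$. The result is triangulated and
\NIC{}-planar. It has $5j+4$ vertices.

For $k=7$, insert a pendant kite into a trivial triangle $(v,z,z')$ of $O_2$. In
any embedding, six crossings cover all edges of $O_2$. The seventh span induces
$K_4$, so it has at most one vertex in $O_2$ and equals $\{v,a,b,c\}$. The
uncovered edges form the path $azbz'c$, and every triangle is blocked.

Two trivial triangles can share only an uncovered edge. Discarding at most $u$
of them leaves at least $(2n_0-4-2k)-u=3k+2-n_0$ pairwise edge-disjoint ones.
Now apply Lemma~\ref{lem:stack}. \qed
\end{proof}

The special role of $k=7$ cannot be avoided.

\begin{lemma}\label{lem:14}
No \NIC{}-planar graph has $14$ vertices and $43$ edges.
\end{lemma}
\begin{proof}
We first recall that no 4-regular graph on seven vertices is planar. Its
complement is $C_3\cup C_4$ or $C_7$. In the first case it contains $K_{3,3}$.
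In the second case it is the square of the cycle $0,1,\dots,6$, and contracting
the edges $35$ and $46$ gives $K_5$.

Now suppose that the graph in question exists. By Lemma~\ref{lem:count}, it has
a triangulated embedding with seven kites and one uncovered edge. Let $\rho(v)$
be the number of kites that contain $v$. Then $\rho(v)\ge1$ for all $v$, and the
sum of these numbers is $28$.

Let $\rho(v)=1$, and let $vx$ and $vy$ be the sides of the kite at $v$. If $v$
had no further edge outside this kite, then $vxy$ would be a trivial triangle,
although $xy$ is crossed. So $v$ is an end of the uncovered edge, and $x$ and
$y$ are the third corners of the two faces at this edge. This cannot hold at
both ends, since two kites would share $x$ and $y$. Consequently, either
$\rho(v)=2$ for all $v$, or there are exactly two exceptions, with the values
$1$ and $3$.

Take the plane graph formed by the edges of the planarization that end in a
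crossing. Delete the vertex with $\rho=1$ and suppress those with $\rho=2$.
Replace the vertex with $\rho=3$ by a triangle $\Delta$ on its three neighbors,
so that $\Delta$ bounds a face. This gives a plane graph $H$ on the seven
crossings, which is simple by \NIC{}-planarity. If there are no exceptions, then
$H$ is 4-regular, which is impossible.

Otherwise, $H$ has $12+3$ edges and is a triangulation. Let $\sigma$ be the
crossing whose span contains the vertex with $\rho=1$. If $\sigma\in\Delta$,
then deleting the edge of $\Delta$ opposite to $\sigma$ leaves a 4-regular
graph, again a contradiction. So $\sigma\notin\Delta$. Then $\sigma$ has degree
three, the vertices of $\Delta$ have degree five, and the others have degree
four.

The graph $H-\sigma$ is one of the two triangulations on six vertices. If it is
the octahedron, then $\Delta$ is the neighborhood of $\sigma$ and does not bound
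a face of $H$. The other triangulation has two non-adjacent vertices of degree
three. Both must be neighbors of $\sigma$, but the neighbors of $\sigma$ form a
triangle. \qed
\end{proof}

\begin{theorem}\label{thm:density}
Let $n\ge5$. There is a maximal \NIC{}-planar graph with $n$ vertices and $m$
edges if and only if
\[ \tfrac{16}{5}(n-2)\le m\le\tfrac{18}{5}(n-2) \]
and $(n,m)\notin\{(6,14),(7,18),(8,21),(9,25),(14,43)\}$.
\end{theorem}
\begin{proof}
The conditions are necessary by Proposition~\ref{prop:lower} and
Lemmas~\ref{lem:count} and~\ref{lem:14}.

Conversely, let $(n,m)$ satisfy them, and let $k$ and $\delta\ge0$ be the
corresponding excess and slack. By~\eqref{eq:range} and the list of exceptions,
$n\ge5,7,9,10$ for $k=1,2,3,4$, respectively, and $n\ge n_0(k)$ for $k\ge5$. In
particular, $\delta\le2,5,8,12$ for $k=1,2,3,4$, respectively.

For $(n,k)=(7,2)$, take the kites $(v,a,b,c)$ and $(v,d,e,f)$ and add the
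uncrossed edges $cd,fa,bd,be,bf$. This graph is maximal since $\kmax(7)=2$. In
all other cases we find a locked graph, which suffices by
Corollary~\ref{cor:locked}.

If $\delta\le12$, then Lemma~\ref{lem:small} provides a locked graph of slack
$\delta$. It has excess $1$ if $k=1$. If $k\ge2$, it can be chosen with an anchor
and excess at most $k$, and we apply Lemma~\ref{lem:grow} until the excess is
$k$.

If $\delta\ge13$, then $k\ge5$. For $\delta\ge2k$ we have $n\le3k+2$, and
Lemma~\ref{lem:dense} applies.

Finally, let $13\le\delta<2k$ and $j=\lfloor(\delta-1)/6\rfloor$. Then $j\ge2$,
$3j<k$, and $6j<\delta\le6j+6\le10j$. The base $O_j$ has slack $10j$. Stack
$10j-\delta<4j$ of its trivial triangles. The result is locked and has slack
$\delta$, and every edge of an unstacked triangle is an anchor. Now apply
Lemma~\ref{lem:grow} exactly $k-3j$ times. \qed
\end{proof}

\begin{corollary}\label{cor:extremal}
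For every $n\ge5$, the sparsest maximal \NIC{}-planar graphs have
$\lceil\frac{16}{5}(n-2)\rceil$ edges. The densest ones have
$\lfloor\frac{18}{5}(n-2)\rfloor$ edges, except for $n\in\{6,7,8,9,14\}$, where
they have one edge less.
\end{corollary}

\section{Recognizing Densest \NIC{}-Planar Graphs in Linear Time}
\label{sect:densest}

The algorithm for optimal graphs in~\cite{nic} identifies each kite by an edge
that lies in no other $K_4$. It then replaces the kites by stars and tests
planarity. We follow this plan, but must also handle uncovered edges and kites
inside a $K_5$.

Call a $K_4$ a \emph{candidate} if it has a thin edge. An edge of a $K_5$ is
\emph{private} if it lies in exactly three triangles. A $K_5$ is \emph{decided}
if one of its vertices is incident to none of its private edges, and
\emph{undecided} otherwise.

\begin{lemma}\label{lem:candidates}
Consider a triangulated \NIC{}-planar embedding with $u$ uncovered edges.
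\begin{enumerate}[(i)]
\item Every kite is a candidate or lies in a $K_5$.
\item At most $u$ candidates are not kites.
\item Every $K_5$ contains exactly one kite. If the $K_5$ is decided, then the
kite omits the vertex without a private edge.
\item At most $u$ copies of $K_5$ are undecided.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Corollary~\ref{cor:span}.

A side of a kite lies in two triangles of the kite. It also lies in a trivial
triangle, whose third vertex is outside the kite. So a thin edge is crossed or
uncovered. It lies in at most one $K_4$, and if it is crossed, then this $K_4$ is
a kite. This proves (ii).

A $K_5$ is not planar, and it has no room for two spans. By
Corollary~\ref{cor:span}, both diagonals of its kite are private. They are
incident to all four vertices of the kite, which gives (iii).

In an undecided $K_5$, the fifth vertex is incident to a private edge. Every
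$K_4$ through this edge lies in the $K_5$ and differs from its kite. So the edge
is uncovered. Since it lies in no other $K_5$, (iv) follows. \qed
\end{proof}

\begin{theorem}\label{thm:linear}
In linear time one can decide whether a graph is a densest \NIC{}-planar graph
and, if so, compute a \NIC{}-planar embedding.
\end{theorem}
\begin{proof}
Graphs with $n\le14$ take constant time. Otherwise, by
Corollary~\ref{cor:extremal}, we reject unless
$m=\lfloor\frac{18}{5}(n-2)\rfloor$. By Lemma~\ref{lem:count}, every
\NIC{}-planar embedding is then triangulated and has $u=18(n-2)-5m\le4$
uncovered edges.

Every \NIC{}-planar graph has a vertex of degree at most seven. So we can
compute in linear time a vertex order in which each vertex has at most seven
later neighbors, or reject. With this order, all cliques can be listed in linear
time (cf.~\cite{cn}). This also yields the thin and the private edges. Reject if
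more than four copies of $K_5$ are undecided.

Let $\mathcal K$ consist of all candidates and one $K_4$ from each $K_5$. In a
decided $K_5$ we omit a vertex without a private edge. For the undecided ones we
try all of the at most $5^4$ choices. While two members of $\mathcal K$ share an
edge, branch on which of the two is deleted. Abandon a branch that needs more
than four deletions. Once $\mathcal K$ is edge-disjoint, replace the six edges
of each member by a new vertex adjacent to its four vertices. Accept if the
resulting graph is planar in some branch. There are constantly many branches,
and each takes linear time.

If the algorithm accepts, turn each star into a crossing and draw the four sides
of the kite close to it. This embedding is \NIC{}-planar, because edge-disjoint
cliques share at most one vertex.

Conversely, fix a \NIC{}-planar embedding. By Lemma~\ref{lem:candidates}, for
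one of the choices $\mathcal K$ consists of all kites and at most four other
members. Of two members with a common edge, at least one is not a kite. So some
branch deletes no kite and reaches an edge-disjoint family. A remaining member
other than a kite would have six uncovered edges, which is impossible. The graph
tested in this branch is therefore a subgraph of the planarization, and the
algorithm accepts. \qed
\end{proof}

\section{Recognizing Maximal \NIC{}-Planar Graphs}\label{sect:maximal}

A language is in \DP{} if it is the intersection of a language in \NP{} and one
in co-\NP. Given 3-CNF formulas $\varphi$ and $\psi$, it is \DP-complete to
decide whether $\varphi$ is satisfiable and $\psi$ is not~\cite{py}. We first
bring such a pair into planar form. The crossover construction of
Lichtenstein~\cite{li} transforms a 3-CNF formula $F$ in polynomial time into a
3-CNF formula $F'$ with a planar incidence graph and additional variables. An
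assignment satisfies $F$ if and only if it extends to a satisfying assignment of
$F'$.

\begin{lemma}\label{lem:formula}
From $\varphi$ and $\psi$ one can compute in polynomial time a CNF formula
$\Phi$ and a variable $t$ with the following properties.
\begin{enumerate}[(i)]
\item $\Phi$ is satisfiable if and only if $\varphi$ is, and $\Phi\wedge(t)$ is
satisfiable if and only if both $\varphi$ and $\psi$ are.
\item The incidence graph $\Gamma$ of $\Phi\wedge(t)$ is simple, connected, and
planar, with maximum degree at most three. No literal occurs more than twice.
\end{enumerate}
\end{lemma}
\begin{proof}
Give $\varphi$ and $\psi$ disjoint variables, and let $t$ be new. Add $\neg t$ to
every clause of $\psi$ and take the conjunction with $\varphi$. This achieves
(i), and the remaining steps preserve it.

Split long clauses with new variables, apply the crossover construction, and
remove tautologies and repeated literals. Attach the clause $(t)$. Connect
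variables $x,y$ of different components by clauses $x\vee y\vee z$, each with a
new variable $z$. Finally, replace each variable $x$ with $r\ge3$ occurrences by
copies $x_1,\dots,x_r$, one per occurrence in the cyclic order of a planar
embedding. Add the clauses $\neg x_i\vee x_{i+1}$, with indices modulo $r$. The
copy in the clause $(t)$ takes over the name $t$. \qed
\end{proof}

We use four \emph{gadgets}. Each is drawn inside a polygon, whose vertices are
its \emph{corners}. A gadget \emph{takes} a side of its polygon if a span inside
the gadget contains both ends of the side.
\begin{itemize}
\item A \emph{kite} takes all four sides.
\item A \emph{switch} is a quadrilateral $abcd$ with the edge $ac$ and an inner
vertex $s$ adjacent to all corners. Its two copies of $K_4$ are $\{a,b,c,s\}$
and $\{a,c,d,s\}$, and either can be drawn as a kite. Accordingly, the switch
takes one of its two \emph{halves} $\{ab,bc\}$ and $\{cd,da\}$.
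\item A \emph{fork} is a $K_5$ with three corners and two inner vertices. Each
$K_4$ in it contains a side. It can be drawn with one kite so that it takes any
prescribed side and no other.
\item A \emph{probe} is a quadrilateral with one diagonal.
\end{itemize}
The alternative embeddings of switches and forks are known from the study of
triangulated 1-planar graphs~\cite{nic,bran,cgp}.

Let $\Phi$ and $t$ satisfy Lemma~\ref{lem:formula}(ii). We construct a graph
$G_\Phi$ along a planar embedding of $\Gamma$. Replace the nodes of $\Gamma$ by
disjoint gadgets. Assign to each incident edge its own side of the polygon,
called a \emph{port}, respecting the cyclic order.

A variable becomes a switch, with the ports of its positive occurrences in one
half and those of its negative occurrences in the other. This is possible since
there are at most three occurrences, and at most two of each sign. A clause of
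$\Phi$ with one, two, or three literals becomes a kite, a switch with one port
in each half, or a fork, respectively. The clause $(t)$ becomes the probe. Each
edge of $\Gamma$ becomes a switch, called a \emph{connector}, two opposite sides
of which are identified with the two ports of the edge. These sides lie in
different halves of the connector.

The polygons together form a thickening of the connected graph $\Gamma$. So the
rest of the sphere consists of disks, which are bounded by disjoint cycles. Fill
a disk bounded by $x_1,\dots,x_\ell$ with a copy of $O_\ell-q$, whose vertices we
call \emph{filler vertices}. Let $x_i$ take the place of $q$ in the kite $S_i$,
and replace the triangle $qd_ic_{i+1}$ by the triangles $x_id_ic_{i+1}$ and
$x_ic_{i+1}x_{i+1}$. This completes $G_\Phi$.

A \emph{cell} is the vertex set of a switch, a fork, or a kite, including the
kites in the disks. Two cells share at most two vertices, and they share two only
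at a port. Drawing every cell with one kite gives a triangulated 1-planar
embedding. Hence $k(G_\Phi)$ is the number of cells.

\begin{lemma}\label{lem:cells}
In every \NIC{}-planar embedding of $G_\Phi$, each cell contains exactly one span
and there are no other spans. The embedding is triangulated, and every diamond
other than the probe is blocked.
\end{lemma}
\begin{proof}
A clique without filler vertices lies in one gadget. This is clear if it contains
an inner vertex. Otherwise, note that every corner belongs to the gadget of
exactly one node of $\Gamma$. Edges between two such gadgets lie in their
connector, and $\Gamma$ has no triangles. So the clique lies in the gadget of a
node or in a connector.

Next, a $K_4$ with a filler vertex is a kite of the construction. Among the
filler vertices of a disk, only $c_i$ is adjacent to more than one corner, namely
to $x_{i-1}$ and $x_i$. As $\ell\ge3$, the $K_4$ has at most one corner. The
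filler neighbors of $x_i$ are $c_i,d_i,e_i,c_{i+1}$, and their only triangle is
$c_id_ie_i$. It remains to inspect $O_\ell-q$. The only triangles among the
neighbors of $p$ are the $a_ib_ie_i$. The neighbors of $e_i$ other than $p$
induce a 4-cycle. Without $p$ and the $e_i$, we are left with the disjoint kites
$M_i$, joined by the edges $a_ib_i$ and $c_id_i$, which there lie in no triangle.

Thus every $K_4$ lies in a cell. So does every $K_5-e$, since it consists of two
copies of $K_4$ with three common vertices. By Corollary~\ref{cor:span}, every
span lies in a cell. A cell has at most five vertices and so contains at most one
span. Lemma~\ref{lem:count} now shows that each cell contains exactly one span
and that the embedding is triangulated.

A span omits at most one vertex of its cell, so it blocks all triangles in the
cell. A filler vertex has at most one edge that is not in a kite, so all
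triangles through it are blocked as well. Only the two triangles of the probe
remain. \qed
\end{proof}

\begin{lemma}\label{lem:reduction}
The graph $G_\Phi$ is \NIC{}-planar if and only if $\Phi$ is satisfiable. Some
graph $G_\Phi+e$ with a new edge $e$ is \NIC{}-planar if and only if
$\Phi\wedge(t)$ is satisfiable.
\end{lemma}
\begin{proof}
Given a satisfying assignment of $\Phi$, draw the gadgets as follows. Each
variable takes the half that belongs to its false literal. Each clause of $\Phi$
takes exactly one port, and this port belongs to a true literal. Each connector
takes its port at the variable if its literal is true, and its port at the clause
otherwise. No port is taken twice, so the embedding is \NIC{}-planar. If $t$ is
true, then no span contains two vertices of the probe, and its second diagonal
can be added.

Conversely, consider a \NIC{}-planar embedding of $G_\Phi$. By
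Lemma~\ref{lem:cells}, each cell contains a span, which induces $K_4$. So each
switch takes exactly one half, each clause of $\Phi$ takes at least one port,
and no port is taken twice. Assign the variables so that each of them takes the
half of its false literal.

If a connector does not take its port at the clause, then it takes its port at
the variable, and its literal is true. Every clause of $\Phi$ has such a
connector, so $\Phi$ is satisfied. If the embedding is induced by one of
$G_\Phi+e$, then Lemmas~\ref{lem:add} and~\ref{lem:cells} show that the probe is
not blocked. Hence its connector does not take its port, and $t$ is true. \qed
\end{proof}

\begin{theorem}\label{thm:dp}
Deciding whether a graph is maximal \NIC{}-planar is \DP-complete. In particular,
it is both \NP-hard and co-\NP-hard. Deciding whether a graph has a triangulated
\NIC{}-planar embedding is \NP-complete.
\end{theorem}
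\begin{proof}
\NIC{}-planarity is in \NP: guess the crossing pairs and test the planarization.
Asking for exactly $k(G)$ pairs does the same for triangulated embeddings. A
graph $G$ is maximal if it is \NIC{}-planar and no $G+e$ is, so this problem is
in \DP.

By Lemmas~\ref{lem:formula} and~\ref{lem:reduction}, $G_\Phi$ is maximal
\NIC{}-planar if and only if $\varphi$ is satisfiable and $\psi$ is not. Together
with Lemma~\ref{lem:cells}, they also show that $G_\Phi$ has a triangulated
\NIC{}-planar embedding if and only if $\varphi$ is satisfiable. \qed
\end{proof}

Finally, we turn to the characterization proposed in~\cite{nic}. An embedding is
\emph{maximal} if no edge can be added to it as it stands. A \emph{kite flip}
reroutes a crossed edge $wx$ so that it crosses the common edge of two trivial
triangles $uvw$ and $uvx$. Call the flip \emph{admissible} if these triangles are
adjacent to no kite, or to one common kite and no other.

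Conjecture~1 of~\cite{nic} asserts that a graph is maximal \NIC{}-planar if it
has a maximal embedding that satisfies the adjacency conditions
of~\cite[Lemma~4]{nic} and remains maximal under every sequence of admissible
flips. Those conditions hold for a triangulated \NIC{}-planar embedding whenever
no vertex has degree three and all trivial triangles but at most one are adjacent
to a kite.

\begin{theorem}\label{thm:conjecture}
Conjecture~1 of~\cite{nic} is false.
\end{theorem}
\begin{proof}
Let $\Phi=(t\vee\neg y)\wedge(y\vee\neg t)$. Since $\Phi\wedge(t)$ is
satisfiable, $G_\Phi$ is not maximal by Lemma~\ref{lem:reduction}.

Take the embedding that the proof of this lemma assigns to $t=y=\text{false}$.
The port of the probe is covered, so all diamonds are blocked. By
Lemma~\ref{lem:add}, the embedding is maximal. No vertex has degree three, and
only one triangle of the probe is not adjacent to a kite. So the adjacency
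conditions hold.

The two triangles of a flip induce a $K_4$ that is not a kite. As there are no
forks, it is the second $K_4$ of a switch, and both triangles are adjacent to the
kite of that switch. In our embedding every port is taken: each clause of $\Phi$
has exactly one true literal, and the port of the probe is taken by its
connector. Moreover, every switch has a port in each half. So one of the two
triangles is also adjacent to another kite. Hence there is no admissible flip,
and the hypothesis of the conjecture is satisfied. \qed
\end{proof}

\section{Conclusion}\label{sect:conclusion}

Apart from five exceptions, every size between the bounds of Bachmaier et~al.\ is
the size of a maximal \NIC{}-planar graph. The graphs at the upper end of this
range can be recognized in linear time. Maximality in general is \DP-complete,
and it cannot be tested by admissible kite flips. All these results rest on the
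fact that disjoint triangles do not cross.

It remains open how hard it is to recognize the sparsest maximal \NIC{}-planar
graphs. We also ask whether \NIC{}-planarity is fixed-parameter tractable in the
number of edges by which a graph falls short of the upper bound.

\end{document}
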